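\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,hyperref}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\parag}[1]{\vspace{2mm}

\noindent{\bf #1} }

\def\R{\mathbb R}
\def\F{\mathbb F}

\title{A short proof of the Pach--Zakharov bound for bi-Sidon sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of real numbers is \emph{bi-Sidon} if neither $a+b=c+d$ nor $ab=cd$ has a nontrivial solution in it. Answering a question of Ruzsa, Pach and Zakharov deduced from a sum-product theorem of Shakan that any $N$ reals include a bi-Sidon set of size $N^{\frac13+\frac7{78}-o(1)}$. We give a short, self-contained proof, with the slightly larger exponent $\frac13+\frac1{11}$. It quotes no sum-product or incidence theorem.
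\end{abstract}

\section{Introduction}

A subset $S$ of an abelian group is a \emph{Sidon set} if every solution of $a+b=c+d$ in $S$ is \emph{trivial}, meaning that $\{a,b\}=\{c,d\}$. By the work of Singer~\cite{Singer} and of Erd\H os and Tur\'an~\cite{ErdosTuran}, the largest Sidon subset of $\{1,\ldots,N\}$ has $(1+o(1))N^{1/2}$ elements. Koml\'os, Sulyok and Szemer\'edi~\cite{Komlos} showed that, up to a constant factor, no set of $N$ numbers does worse; see \cite{BR} for a recent proof. Taking logarithms, one gets the same lower bound for \emph{multiplicative} Sidon subsets, in which $ab=cd$ has only trivial solutions.
\smallskip

How much is lost if both conditions are imposed? Following Ruzsa~\cite{Ruzsa}, call $S\subset\R$ \emph{bi-Sidon} if it is Sidon for addition as well as for multiplication, and write $S_{bi}(A)$ for a largest bi-Sidon subset of $A$. For $|A|=N$, a greedy choice gives $|S_{bi}(A)|\ge cN^{1/3}$ with a constant $c>0$, and Ruzsa asked whether one can do better. Pach and Zakharov~\cite{PZ} proved that
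\begin{equation}\label{eq:PZ}
|S_{bi}(A)|\gtrsim N^{\frac13+\frac7{78}},
\end{equation}
and suggested that the correct exponent is $\frac12$. Here and below, $u\lesssim v$ and $v\gtrsim u$ stand for $u\le Cv\log^C N$ with an absolute constant $C$.

Their proof has two parts. The first is Shakan's theorem~\cite{Shakan} that a large subset of $A$ has few additive or few multiplicative quadruples. It rests on the Szemer\'edi--Trotter theorem, an iterative decomposition, and Shkredov's eigenvalue method. The second part embeds most of the problem in $\mathbb Z$ and then in $\F_p^2$, intersects with a random affine image of a parabola, thins the result at random, and deletes the surviving quadruples. In this note, we simplify both parts.

\begin{theorem}\label{main}
Every set $A$ of $N\ge2$ real numbers satisfies
$|S_{bi}(A)|\gtrsim N^{\frac13+\frac1{11}}$.
\end{theorem}

Since $\frac1{11}=\frac7{77}>\frac7{78}$, this implies \eqref{eq:PZ}. The gain in the exponent is not our contribution: it also follows by inserting a theorem of Xue~\cite{Xue} into the argument of \cite{PZ}. What we offer is the proof, whose only outside ingredients are the inequalities of H\"older and Minkowski, Lagrange interpolation, and Bertrand's postulate.
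\smallskip

In the next section, we obtain Xue's theorem from a single maximal subset and one double count. In the last section, we carry out the whole second part in one round of deletion, using a random cubic instead of a parabola. A reader who is content to quote Shakan's theorem, as in \cite{PZ}, needs only the last section to recover \eqref{eq:PZ}. We do not treat the variants for other fields given in \cite{PZ}.

\section{Rich lines, energies, proof idea}

\parag{Rich lines in grids.}
We begin with a weak form of a standard consequence of the Szemer\'edi--Trotter theorem (see \cite{ElekesRuzsa}). For grids, it can be proved directly by looking at consecutive points on each line, an idea familiar from the work of Solymosi and Tardos~\cite{SolymosiTardos}. Write $H_n=1+\frac12+\dots+\frac1n$.

\begin{lemma}\label{grid}
Let $U,V\subset\R$ have $m$ and $n$ elements, and let $\Lambda$ be a finite set of positive reals. Then, summing over all lines $\ell$ with slope in $\Lambda$,
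\[
\sum_\ell|\ell\cap(U\times V)|^3\le|\Lambda|mn+8m^2n^2H_mH_n .
\]
\end{lemma}

\begin{proof}
At most $|\Lambda|mn$ of the lines contain exactly one grid point. Suppose that $\ell$ contains $k+1\ge2$ of them. Number the columns and rows of the grid in increasing order. Going along $\ell$ from the $i$th grid point to the next, we advance by $u_i\ge1$ columns and $v_i\ge1$ rows. By H\"older's inequality,
\[
k^3\le\Big(\sum_iu_i\Big)\Big(\sum_iv_i\Big)\Big(\sum_i\frac1{u_iv_i}\Big)\le mn\sum_i\frac1{u_iv_i}.
\]
For given $u$ and $v$, the grid has at most $mn$ steps of $u$ columns and $v$ rows, and each step lies on only one line. Hence the sum of $k^3$ over all these lines is at most $m^2n^2H_mH_n$. Finally, $(k+1)^3\le8k^3$.
\end{proof}

\parag{The two energies.}
The \emph{additive energy} $E^+(A)$ is the number of solutions $(a,b,c,d)\in A^4$ of $a+b=c+d$, and the \emph{multiplicative energy} $E^\times(A)$ is the number of solutions of $ab=cd$. Balog and Wooley~\cite{BalogWooley} discovered that every finite set of reals splits into a part with small additive energy and a part with small multiplicative energy. Shakan~\cite{Shakan} bounded both energies by $N^{3-7/26}$, up to logarithms, and Xue~\cite{Xue} replaced $\frac7{26}$ by $\frac3{11}$.

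\begin{theorem}[Xue]\label{energy}
Every set $A$ of $N\ge2$ positive reals has a partition $A=X\cup Y$ with $E^\times(X)\lesssim N^{30/11}$ and $E^+(Y)\lesssim N^{30/11}$.
\end{theorem}

The count along lines in the proof below, and the exponents in H\"older's inequality, are adapted from \cite[Section 2]{Xue}; the count goes back to Solymosi~\cite{Solymosi}. Our choice of $Y$ makes the iteration and the dyadic pigeonholing of \cite{Shakan,Xue} unnecessary.

\begin{proof}
Put $D=N^{19/11}$. Let $Y\subset A$ be maximal under inclusion subject to
\[
E^+(Y)\le10D|Y|;
\]
the empty set satisfies this condition. Then $E^+(Y)\le10N^{30/11}$, and it remains to bound $E:=E^\times(X)$ for $X=A\setminus Y$. We may assume that $X\ne\emptyset$.

Let $r(z)$ be the number of pairs $(c,d)\in Y^2$ with $c+d=z$. By maximality, adding any $x\in X$ to $Y$ creates more than $10D$ new solutions of $a+b=c+d$. At most $6N\le 6D$ of them use $x$ in two or more positions, and $4\sum_{y\in Y}r(x+y)$ use it exactly once. Therefore
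\begin{equation}\label{eq:degree}
\sum_{y\in Y}r(x+y)\ge D\qquad\text{for every }x\in X.
\end{equation}

Let $\Lambda$ be the set of ratios of two elements of $X$. For $\lambda\in\Lambda$, let $w(\lambda)$ count the pairs $(x,x')\in X^2$ with $x'=\lambda x$. Thus $|\Lambda|\le N^2$ and $\sum_\lambda w(\lambda)^2=E$. For a line $\ell$ of slope $\lambda\in\Lambda$, set
\[
w_\ell=w(\lambda),\qquad\alpha_\ell=|\ell\cap(Y\times Y)|,\qquad\beta_\ell=\sum_{(z,z')\in\ell}r(z)r(z').
\]
If $x'=\lambda x$, then the points $(y,y')$ and $(x+y,x'+y')$ lie on a line of slope $\lambda$, and these two points determine $(x,x')$. So \eqref{eq:degree} gives
\[
w(\lambda)D^2\le\sum_{\substack{x,x'\in X\\x'=\lambda x}}\ \sum_{y,y'\in Y}r(x+y)r(x'+y')\le\sum_{\ell\text{ of slope }\lambda}\alpha_\ell\beta_\ell .
\]
Multiply by $w(\lambda)$, sum over $\lambda\in\Lambda$, and apply H\"older's inequality:
\begin{equation}\label{eq:holder}
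ED^2\le\sum_\ell w_\ell\alpha_\ell\beta_\ell\le\Big(\sum_\ell w_\ell^2\alpha_\ell\Big)^{1/2}\Big(\sum_\ell\alpha_\ell^3\Big)^{1/6}\Big(\sum_\ell\beta_\ell^3\Big)^{1/3}.
\end{equation}

The lines of a fixed slope partition the plane, so the first sum on the right equals $|Y|^2E\le N^2E$. The second is $\lesssim N^4$ by Lemma~\ref{grid}. For the third, let $P_t=\{z:\ r(z)\ge t\}$ for $t=1,\ldots,N$, so that
\[
\beta_\ell=\sum_{s,t=1}^N|\ell\cap(P_s\times P_t)|.
\]
We have $t|P_t|\le\sum_zr(z)\le N^2$ and $t^2|P_t|\le\sum_zr(z)^2=E^+(Y)\le10DN$. Since $t\le N$, it follows that $|P_t|(|P_t|+N)\le20DN^3/t^3$. By Lemma~\ref{grid},
\[
\sum_\ell|\ell\cap(P_s\times P_t)|^3\lesssim|P_s|(|P_s|+N)\cdot|P_t|(|P_t|+N)\lesssim\frac{D^2N^6}{(st)^3}.
\]
Minkowski's inequality now yields
\[
\Big(\sum_\ell\beta_\ell^3\Big)^{1/3}\lesssim\sum_{s,t=1}^N\frac{D^{2/3}N^2}{st}\lesssim D^{2/3}N^2 .
\]
Thus \eqref{eq:holder} becomes $ED^2\lesssim NE^{1/2}\cdot N^{2/3}\cdot D^{2/3}N^2$, that is,
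\[
E\lesssim N^{22/3}D^{-8/3}=N^{30/11}.\qedhere
\]
\end{proof}

\parag{Proof idea.}
We follow the strategy of \cite{PZ}. By Theorem~\ref{energy}, on half of $A$ one of the two equations has few solutions. We choose a random subset of this half in which the \emph{other} equation is excluded for algebraic reasons, and remove the few solutions of the first by hand. As in \cite{PZ}, the numbers are sent to $\F_p^2$ by rounding random dilates, which is Ruzsa's projection trick.

The new step is to keep the numbers that land on the graph of a random \emph{cubic} polynomial. By interpolation, its values at any four points are independent (the classical construction of \cite{Joffe}), so no curves have to be counted. The graph of a cubic is not Sidon, but it fails to be so only because of the pairs that are symmetric about its inflection point; compare the symmetric Sidon sets of \cite{FFK}. These pairs are rare and can be deleted along with everything else. Taking $p$ well above $N^{1/2}$ makes a separate thinning step unnecessary.

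\section{Proof of Theorem \ref{main}}

We may assume that $N$ is large. Negating a set does not affect the bi-Sidon property, so, at the cost of a constant factor in $N$, we may also assume that all elements of $A$ are positive. Take the partition $A=X\cup Y$ of Theorem~\ref{energy}.

If $|X|\ge N/2$, let $B=X$, and let $\mathcal F$ consist of the sets $\{a,b,c,d\}$ given by the nontrivial solutions of $ab=cd$ in $X$. Otherwise, let $B=\{\log a:\ a\in Y\}$, and let $\mathcal F$ consist of the sets $\{\log a,\log b,\log c,\log d\}$ given by the nontrivial solutions of $a+b=c+d$ in $Y$. In either case, it suffices to find a large \emph{additive} Sidon subset of $B$ that contains no member of $\mathcal F$.

Put $n=|B|\ge N/2$. Each member of $\mathcal F$ has three or four elements. Those with three come from $ab=c^2$ or $a+b=2c$, so there are at most $n^2$ of them. The number $m$ of those with four is $\lesssim N^{30/11}$. By Bertrand's postulate, there is a prime $p$ with
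\begin{equation}\label{eq:p}
\max\big\{7n^{1/2},\,(4m/n)^{1/3}\big\}\le p\lesssim N^{19/33}.
\end{equation}

\parag{The random set.}
Let $\eta$ be the smallest distance between two elements of $B$. Choose $\theta,\theta'\in[0,p/\eta]$ and a polynomial $Q$ of degree at most $3$ over $\F_p$, all uniformly and independently. For $a\in B$, put
\[
x_a=\lfloor\theta a\rfloor\bmod p,\qquad y_a=\lfloor\theta'a\rfloor\bmod p,
\]
and let
\[
R=\{a\in B:\ y_a=Q(x_a)\}.
\]
The values of $Q$ at up to four distinct points are uniform and independent. In particular, the expected size of $R$ is $n/p$. We call three kinds of subsets of $R$ \emph{bad}.

\begin{enumerate}[(i)]
\item \emph{Pairs $\{a,b\}$ with $x_a=x_b$.} If $x_a=x_b$, then $\theta|a-b|$ is within distance $1$ of a multiple of $p$. As $\theta|a-b|$ is uniform on an interval $[0,T]$ with $T\ge p$, this has probability at most $2\lceil T/p\rceil/T\le4/p$. For both elements to lie in $R$, we also need $y_a=y_b$ and $y_a=Q(x_a)$. So a given pair is bad in this way with probability at most $(4/p)^2p^{-1}=16p^{-3}$.
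\smallskip

\item \emph{Pairs $\{a,b\}$ with $x_a\ne x_b$ and $Q''\big(\frac{x_a+x_b}2\big)=0$.} Adding $\lambda(x-x_a)(x-x_b)$ to $Q(x)$ preserves its values at $x_a$ and $x_b$, and shifts $Q''$ by $2\lambda$. So, given those two values, $Q''\big(\frac{x_a+x_b}2\big)$ is still uniform, and a given pair is bad in this way with probability at most $p^{-3}$.
\smallskip

\item \emph{Members of $\mathcal F$ on which $a\mapsto x_a$ is injective.} A given member with $k\in\{3,4\}$ elements is bad with probability at most $p^{-k}$.
\end{enumerate}

Delete one element from every bad set, and call what is left $R'$. By \eqref{eq:p}, the expected size of $R'$ is at least
\[
\frac np-\binom n2\frac{17}{p^3}-\frac{n^2}{p^3}-\frac m{p^4}\ \ge\ \frac np-\frac{10n^2}{p^3}-\frac m{p^4}\ \ge\ \frac n{2p}.
\]
Fix an outcome with $|R'|\ge n/(2p)$. By (i), the map $a\mapsto x_a$ is injective on $R'$. Hence, by (iii), $R'$ contains no member of $\mathcal F$.

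Split $R'$ into four classes, according to which of the intervals $[0,\frac12)$ and $[\frac12,1)$ contains the fractional part of $\theta a$, and which contains that of $\theta'a$. Let $S$ be the largest class. Then
\[
|S|\ge\frac n{8p}\gtrsim N^{14/33}=N^{\frac13+\frac1{11}}.
\]

\parag{The set $S$ is Sidon.}
Suppose that $a+b=c+d$ in $S$. The fractional parts of $\theta a,\theta b,\theta c,\theta d$ differ pairwise by less than $\frac12$. So the integer $\lfloor\theta a\rfloor+\lfloor\theta b\rfloor-\lfloor\theta c\rfloor-\lfloor\theta d\rfloor$ has absolute value less than $1$, and must be $0$. The same holds for $\theta'$. Since $S\subset R$, we get
\[
x_a+x_b=x_c+x_d\qquad\text{and}\qquad Q(x_a)+Q(x_b)=Q(x_c)+Q(x_d).
\]
As $p$ is odd, the first equation lets us write $x_a,x_b=\mu\pm u$ and $x_c,x_d=\mu\pm v$. Every polynomial of degree at most $3$ satisfies
\[
Q(\mu+u)+Q(\mu-u)=2Q(\mu)+Q''(\mu)u^2,
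\]
so the second equation says that $Q''(\mu)(u^2-v^2)=0$.

If $u^2\ne v^2$, then $Q''(\mu)=0$ and one of $u,v$ is nonzero. This makes $\{a,b\}$ or $\{c,d\}$ a bad pair of kind (ii), and no such pair survives in $R'$. Therefore $u=\pm v$, which means that $\{x_a,x_b\}=\{x_c,x_d\}$. By injectivity, $\{a,b\}=\{c,d\}$. \qed

\end{document}
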